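# Exact asymptotics of the relative error for quantum copying of mixed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the state-dependent $N\to L$ cloning of mixed states. The known lower bound on the relative error depends on the fidelity alone and is tight for two pure states. We show that for any two distinct states of full rank it is too small by a factor exponential in $N$. For almost every finite set of states, in any dimension, we find the minimal error with its exact leading constant as $N\to\infty$, uniformly in $L>N$. It is proportional to $N^{-1/4}(Q^{N/2}-Q^{L/2})$, where $Q$ is the quantum Chernoff coefficient of the closest pair. A cloner reaching this value is constructed, and the optimal global fidelity is obtained as well. Finally, for all finite $N$ and $L$, we list the pairs containing a state of full rank for which the fidelity bound is reached.

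## I. Introduction

Non-orthogonal quantum states cannot be copied without error [1,2]. Hillery and Bužek [3] bounded the error for a prescribed pair of pure states, and the global fidelity of such state-dependent cloners was optimized in Refs. [4,5]. Rastegin [6] studied the relative error of $N\to L$ cloning. For two pure states with overlap $z$ he proved the tight bound

$$RE\ \ge\ F(z|N,L)=z^N-z^L\sqrt{(1-z^{2N})/(1-z^{2L})}. \tag{1.1}$$

He then extended Eq. (1.1) to mixed states, with $z$ the square root of the fidelity [7], and to arbitrary priors and larger sets [9]. A parallel bound holds for the global fidelity [8]. Ref. [7] asked whether a cloner reaching Eq. (1.1) exists for mixed states. Ref. [9] remarks that in general it does not, but gives neither a criterion nor the true minimum. To our knowledge these remain the best bounds for finite sets of mixed states. Recent work on optimal mixed-state cloning [10–12] treats continuous families, which is a different problem.

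In this paper we find the true minimum to leading order. Let $Q$ be the minimum of $\mathrm{Tr}\,\rho^t\sigma^{1-t}$ over $0<t<1$, reached at $t=s$. Let $v$ be the second derivative of $\ln\mathrm{Tr}\,\rho^t\sigma^{1-t}$ at that point. For almost every pair $\{\rho,\sigma\}$ we prove that

$$\min RE=(1+o(1))\left[\frac{\pi}{s^s(1-s)^{1-s}\,\sin(\pi s)\,\sqrt{2\pi vN}}\right]^{1/2}\left(Q^{N/2}-Q^{L/2}\right) \tag{1.2}$$

as $N\to\infty$, uniformly in $L>N$. This covers a single extra copy as well as arbitrarily many. The formula is a case of Theorems 1 and 3, which treat finite sets with arbitrary weights. For pairs outside the generic class, Theorem 2 gives the exponent, and for full rank also the exact order. Theorem 4 answers the question of Ref. [7] whenever one of the states has full rank.

The lower bound rests on state discrimination, whose error exponent is $-\ln Q$ [13,14]. Cheng and Liu [15] found the discrimination error up to a constant factor. Nuradha *et al.* [16] found its exact prefactor for noncommuting states of full rank. That prefactor, Eq. (4.8) below, is therefore not new, although our lemmas give a proof of it. The main new step is the cloner. Measuring and re-preparing gives only $Q^{N/2}$ in the last factor of Eq. (1.2). To gain the term $-Q^{L/2}$ we need the conversion described in Sec. V.

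## II. Preliminary

All spaces are finite-dimensional. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms, and $A_{[n]}=A^{\otimes n}$.

The angle between two states is defined by $\cos\Delta(\chi,\tau)=\|\sqrt\chi\sqrt\tau\|_1$. By Uhlmann's theorem it is the least angle between their purifications [17]. Its cosine is multiplicative under tensor products. Both $\Delta$ and $\sin\Delta$ are metrics that do not increase under channels [2,9,18].

Let $0\le E\le\mathbf 1$, and put $\mathrm{Tr}\,E\chi=\sin^2\alpha$ and $\mathrm{Tr}\,E\tau=\sin^2\beta$ with $\alpha,\beta\in[0,\pi/2]$. Monotonicity gives $|\alpha-\beta|\le\Delta(\chi,\tau)$, whence

$$\sqrt{\mathrm{Tr}\,E\chi}\le\sqrt{\mathrm{Tr}\,E\tau}+\sin\Delta(\chi,\tau). \tag{2.1}$$

For positive operators of any trace we use the Bures metric $b$, given by

$$b(\Gamma_0,\Gamma_1)^2=\mathrm{Tr}\,\Gamma_0+\mathrm{Tr}\,\Gamma_1-2\|\sqrt{\Gamma_0}\sqrt{\Gamma_1}\|_1=\min\|V-W\|_2^2 .$$

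The minimum is over $V^\dagger V=\Gamma_0$ and $W^\dagger W=\Gamma_1$. Let $D>0$ have eigenvalues $d_i$. For Hermitian $Y$, written in the eigenbasis of $D$, the Bures line element [19] is

$$\|Y\|_D^2=\frac12\sum_{i,j}\frac{|Y_{ij}|^2}{d_i+d_j}=\max_{H=H^\dagger}\left(\mathrm{Tr}\,YH-\mathrm{Tr}\,DH^2\right). \tag{2.2}$$

**Lemma 1.** *If $\Gamma_0\ge cD$ with $c>0$, and $\Gamma_1\ge0$, then $b(\Gamma_0,\Gamma_1)\le2c^{-1/2}\|\Gamma_1-\Gamma_0\|_D$. If also $\Gamma_1\ge cD$, the factor 2 can be dropped.*

*Proof.* Put $\Gamma_t=(1-t)\Gamma_0+t\Gamma_1$. For $t<1$ define Hermitian $H_t$ by $\dot\Gamma_t=H_t\Gamma_t+\Gamma_tH_t$, and solve $\dot V_t=V_tH_t$ with $V_0=\sqrt{\Gamma_0}$. Then $V_t^\dagger V_t=\Gamma_t$ and $\|\dot V_t\|_2=\|\Gamma_1-\Gamma_0\|_{\Gamma_t}$. Hence

$$b(\Gamma_0,\Gamma_1)\le\int_0^1\|\Gamma_1-\Gamma_0\|_{\Gamma_t}\,dt .$$

By Eq. (2.2), $\Gamma_t\ge c'D$ implies $\|\cdot\|_{\Gamma_t}\le c'^{-1/2}\|\cdot\|_D$. Take $c'=(1-t)c$ in the first case and $c'=c$ in the second. ∎

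Now fix states $\rho_1,\dots,\rho_K$ on $\mathcal H=\mathbb C^d$ and weights $p_j>0$. Let $\Gamma$ be the $K\times K$ block matrix

$$\Gamma_{jk}=\sqrt{p_jp_k}\,\big(\rho_j^{1/2}\rho_k^{1/2}\big)^{\otimes N},$$

and let $D$ be its block-diagonal part. The next lemma is an approximate version of the Gram-matrix criterion for transforming sets of states [20]. It produces a channel from operators that act in the opposite direction.

**Lemma 2.** *Let $\tau_j$ be states on a space $\mathcal K$, and let the operators $A_{j\alpha}:\mathcal K\to\mathcal H^{\otimes N}$ satisfy*

$$\sum_\alpha A_{j\alpha}^\dagger A_{j\alpha}\le\mathbf 1,\qquad\sum_\alpha A_{j\alpha}\tau_jA_{j\alpha}^\dagger\le\rho_j^{\otimes N}. \tag{2.3}$$

*Let $\Gamma'$ have the diagonal blocks of $D$ and the off-diagonal blocks $\sqrt{p_jp_k}\sum_\alpha A_{j\alpha}\tau_j^{1/2}\tau_k^{1/2}A_{k\alpha}^\dagger$. Then $\Gamma'\ge0$, and some channel $\Lambda$ satisfies*

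$$\sum_jp_j\sin^2\Delta\big(\Lambda(\rho_j^{\otimes N}),\tau_j\big)\le b(\Gamma,\Gamma')^2 .$$

*Proof.* We first turn Eq. (2.3) into equalities. Let $E_j$ and $G_j$ be the deficits in its first and second relations, so that $\mathrm{Tr}\,G_j=\mathrm{Tr}\,E_j\tau_j$. Append to the $j$th family the Kraus operators of the map $Y\mapsto\mathrm{Tr}(E_jY)\,G_j/\mathrm{Tr}\,G_j$. If $G_j=0$, use any state in place of $G_j/\mathrm{Tr}\,G_j$. Give these operators new labels $\alpha$, on which all other families vanish. The off-diagonal blocks do not change.

Put $V_j=(\rho_j^{\otimes N})^{1/2}$ and $W_j=\sum_\alpha\tau_j^{1/2}A_{j\alpha}^\dagger\otimes|\alpha\rangle$, where the $|\alpha\rangle$ are orthonormal vectors of a sufficiently large environment. The block rows $V=(\sqrt{p_j}\,V_j)$ and $W=(\sqrt{p_j}\,W_j)$ obey $V^\dagger V=\Gamma$ and $W^\dagger W=\Gamma'$.

The singular value decomposition of $VW^\dagger$ gives an isometry $U$ with $\mathrm{Tr}\,UVW^\dagger=\|VW^\dagger\|_1=\|\sqrt\Gamma\sqrt{\Gamma'}\|_1$. Therefore

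$$\sum_jp_j\|UV_j-W_j\|_2^2=b(\Gamma,\Gamma')^2 .$$

Let $\Lambda$ apply $U$ and discard the environment. Regarded as vectors, $UV_j$ and $W_j$ purify $\Lambda(\rho_j^{\otimes N})$ and $\tau_j$. The sine of the angle between these states is thus at most $\|UV_j-W_j\|_2$. ∎

## III. Basic definitions

A cloner for the set $\mathfrak A=\{\rho_1,\dots,\rho_K\}$ is any channel $\Lambda$ from $N$ to $L=N+M$ copies of $\mathcal H$, where $d\ge2$ and $M\ge1$. Its error on the $j$th state is

$$X_j=\sin\Delta\big(\Lambda(\rho_j^{\otimes N}),\rho_j^{\otimes L}\big).$$

We write $\rho=\rho_1$, $\sigma=\rho_2$, $z=\cos\Delta(\rho,\sigma)$ and $\delta_n=\arccos z^n$.

**Definition 1** [6,7]. *The absolute error for the pair $\{\rho,\sigma\}$ is $AE=X_1+X_2$. The relative error is $RE=AE/\sin\delta_L$.*

In this notation Eq. (1.1) reads $AE\ge\sin(\delta_L-\delta_N)$. More generally, we shall minimize $\sum_jw_jX_j$ and $\sum_jp_jX_j^2$ for arbitrary positive weights. The multi-state relative error of Ref. [9] has the first form, with weights that tend to positive limits as $L\to\infty$. For normalized $p_j$, the second sum is one minus the global fidelity.

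The Chernoff coefficient of the pair is $Q=\inf_{0<t<1}\mathrm{Tr}\,\rho^t\sigma^{1-t}$. Suppose that $\rho\ne\sigma$ are invertible, with

$$\rho=\sum_i\lambda_i|e_i\rangle\langle e_i|,\qquad\sigma=\sum_j\mu_j|f_j\rangle\langle f_j| .$$

The function $\ln\mathrm{Tr}\,\rho^t\sigma^{1-t}$ is strictly convex and vanishes at $t=0$ and $t=1$. So it has a unique minimum $\ln Q<0$ at some $s\in(0,1)$, with second derivative $v>0$. We put

$$T=\rho^{1/2}\sigma^{1/2},\qquad g=Q^{-1/2}\rho^{s/2}\sigma^{(1-s)/2},\qquad\omega=gg^\dagger,\qquad\omega'=g^\dagger g .$$

The operators $\omega$ and $\omega'$ are states with the same eigenvalues $x_1,\dots,x_d>0$. Let $\mathfrak G$ be the additive subgroup of $\mathbb R^2$ generated by all the vectors

$$\Big(\ln\frac{\lambda_i}{\lambda_{i'}},\,0\Big),\qquad\Big(0,\,\ln\frac{\mu_j}{\mu_{j'}}\Big),\qquad\Big(\ln\frac{x_k}{x_{k'}},\,\ln\frac{x_k}{x_{k'}}\Big).$$

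**Definition 2.** *A pair of invertible states is regular if the states have no common invariant subspace other than $0$ and $\mathcal H$, and $\mathfrak G$ is dense in $\mathbb R^2$. A set of invertible states is regular if exactly one of its pairs has the largest Chernoff coefficient and this pair is regular. We label that pair $\rho,\sigma$.*

**Lemma 3.** *For all $d\ge2$ and $K\ge2$, Lebesgue-almost every set is regular.*

*Proof.* Almost everywhere the spectra are simple and positive, and $\sigma$ has no zero entry in the eigenbasis of $\rho$. This excludes common invariant subspaces.

By the implicit function theorem, $s$ and $Q$ are real-analytic functions of a pair of distinct invertible states. The difference of the Chernoff coefficients of two different pairs is analytic on a connected domain and is not identically zero. So ties occur only on a null set.

It remains to consider $\mathfrak G$. If $d\ge3$, the quotient $\ln(\lambda_1/\lambda_2)/\ln(\lambda_2/\lambda_3)$ and its analogue for $\mu$ are irrational almost everywhere. Then $\mathfrak G$ is dense.

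If $d=2$, let $\ell_1,\ell_2,\ell_3>0$ be the logarithms of the eigenvalue ratios of $\rho,\sigma,\omega$. Here $\ell_3$ is analytic in $\ell_1$, $\ell_2$ and the angle $\vartheta\in(0,\pi)$ between the Bloch vectors. A subgroup that is not dense is annihilated by a nontrivial character. This gives a relation

$$k_1/\ell_1+k_2/\ell_2=k_3/\ell_3$$

with integers $k_i$ and $(k_1,k_2)\ne(0,0)$. No such relation holds identically. This is clear if $k_3=0$, and otherwise it would make $\ell_3$ independent of $\vartheta$. But for $\ell_1=\ell_2$ we have $s=1/2$, and $\ell_3$ tends to $\ell_1$ as $\vartheta\to0$ and to $0$ as $\vartheta\to\pi$. Hence each of the countably many relations holds only on a null set. ∎

The scale of the errors will be

$$\varepsilon_{NL}=C_N\big(Q^{N/2}-Q^{L/2}\big),\qquad C_N^2=\frac{\pi}{\sin(\pi s)\sqrt{2\pi vN}} .$$

We also put $h_N=(p_1^sp_2^{1-s})^{1/2}\,C_N\,Q^{N/2}$. The symbol $o(1)$ refers to $N\to\infty$ at fixed states and weights, and is uniform in $L>N$.

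## IV. Lower bounds on the absolute and relative errors

We first compare cloning with discrimination. The principle is familiar [21,22]; we need it in the following form. Let

$$P_n=\min_{0\le E\le\mathbf 1}\big\{p_1\mathrm{Tr}(\mathbf 1-E)\rho_{[n]}+p_2\mathrm{Tr}\,E\sigma_{[n]}\big\}.$$

**Lemma 4.** *For any two states, any cloner and any integer $k\ge1$,*

$$\sqrt{p_1X_1^2+p_2X_2^2}\ \ge\ \frac1k\Big(\sqrt{P_N}-\sqrt{P_{N+kM}}\Big). \tag{4.1}$$

*For some cloner the left-hand side is at most $\sqrt{P_N}$.*

*Proof.* Apply the cloner $k$ times, each time to $N$ of the available systems. By monotonicity and the triangle inequality, the sine distance from the result to $\rho_j^{\otimes(N+kM)}$ is at most $kX_j$. Now perform the optimal test for $N+kM$ copies. The whole procedure is a test on $N$ copies, so Eq. (2.1) and Minkowski's inequality give

$$\sqrt{P_N}\le\sqrt{P_{N+kM}}+k\sqrt{p_1X_1^2+p_2X_2^2}.$$

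For the last claim, perform the optimal test on the input and prepare $L$ copies of the guessed state. Then $X_j^2$ is at most the probability of a wrong guess on the $j$th state. ∎

We next evaluate the Bures distances that occur in Lemma 2. Let the states be invertible. Denote by $\Gamma[Z]$ the matrix $D$ with $\sqrt{p_1p_2}\,Z$ inserted in block $(1,2)$ and its adjoint in block $(2,1)$. Using multi-indices for the product eigenbases, we have

$$\|Z\|_*^2:=\|\Gamma[Z]-D\|_D^2=\sum_{I,J}\frac{p_1p_2\,|\langle e_I|Z|f_J\rangle|^2}{p_1\lambda_I+p_2\mu_J}. \tag{4.2}$$

For an operator $Y$ on $\mathcal H^{\otimes n}$ and $N\ge n$, define

$$\mathcal T_N(Y)=Q^{N/2}\,\rho_{[N]}^{(1-s)/2}\,\big(Y\otimes g_{[N-n]}\big)\,\sigma_{[N]}^{s/2}=\mathcal T_n(Y)\otimes T_{[N-n]} .$$

This is linear in $Y$, and $\mathcal T_N(g_{[n]})=T_{[N]}$.

**Lemma 5.** *For a regular pair and fixed $Y$, we have $\|\mathcal T_N(Y)\|_*/h_N\to\|Y\|_2$.*

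*Proof.* Let $\xi$ take the value $\ln(\lambda_i/\mu_j)$ with probability $|\langle e_i|g|f_j\rangle|^2$. By the choice of $s$, it has mean $0$ and variance $v$. Let $S_r$ be a sum of $r$ independent copies of $\xi$, and put $\phi(t)=e^{(1-s)t}/(1+e^t)$. Substitution in Eq. (4.2) gives

$$\|\mathcal T_N(Y)\|_*^2=p_1^sp_2^{1-s}Q^N\sum_{I,J}|\langle e_I|Y|f_J\rangle|^2\;\mathbb E\,\phi\Big(\ln\frac{p_1\lambda_I}{p_2\mu_J}+S_{N-n}\Big). \tag{4.3}$$

We claim that $\xi$ is non-lattice. Join $i$ to $j$ when $\langle e_i|f_j\rangle\ne0$. This bipartite graph is connected, since each component spans a common invariant subspace. Suppose that $t\xi$ is constant modulo 1 for some $t\ne0$. Then all the numbers $t\ln(\lambda_i/\lambda_{i'})$ and $t\ln(\mu_j/\mu_{j'})$ are integers. So $t(y-y')$ is an integer for every $(y,y')\in\mathfrak G$, which contradicts density.

The non-lattice local limit theorem [23] states that, for each $\ell>0$,

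$$\sup_t\Big|\sqrt{2\pi vr}\;\mathrm{Prob}(t<S_r\le t+\ell)-\ell\,e^{-t^2/(2vr)}\Big|\to0\qquad(r\to\infty).$$

The function $\phi$ is continuous and decays exponentially in both directions. Hence, for each fixed $t$,

$$\sqrt{2\pi vr}\;\mathbb E\,\phi(t+S_r)\to\int_{\mathbb R}\phi=\frac{\pi}{\sin\pi s}.$$

Insert this in the finite sum (4.3). ∎

**Lemma 6.** *Let the set be regular, $0\le c\le1$ and $0<\eta<1$. Let $Y'$ be a fixed operator with $\|Y'-g_{[n']}\|_2\le\eta$, and suppose that $\Gamma[c\,\mathcal T_N(Y')]\ge0$ for all large $N$. Then*

$$\limsup_{N\to\infty}\frac{b\big(\Gamma,\Gamma[c\,\mathcal T_N(Y')]\big)}{h_N}\le\frac{1-c+7\eta}{\sqrt{1-\eta}} . \tag{4.4}$$

*Proof.* The idea is to replace $T_{[N]}$ by a nearby operator for which $\Gamma[\cdot]\ge(1-\eta)D$, so that Lemma 1 applies.

*Step 1.* We show by complex interpolation (cf. Ref. [24]) that

$$\gamma:=s\,\mathrm{Tr}\,\omega\ln\rho+(1-s)\,\mathrm{Tr}\,\omega'\ln\sigma-\mathrm{Tr}\,\omega\ln\omega-\ln Q>0 .$$

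Write $g=U|g|$ with $U$ unitary, and consider

$$\Phi(\zeta)=Q^{-\zeta/2}\,\mathrm{Tr}\big[\rho^{\zeta s/2}\sigma^{\zeta(1-s)/2}\,|g|^{2-\zeta}\,U^\dagger\big].$$

This function is entire and is bounded in the strip $0\le\mathrm{Re}\,\zeta\le1$. On the line $\mathrm{Re}\,\zeta=0$ we have $|\Phi|\le\mathrm{Tr}|g|^2=1$. On the line $\mathrm{Re}\,\zeta=1$ the Schwarz inequality gives $|\Phi|\le\|g\|_2^2=1$. By the three-lines theorem, $|\Phi|\le1$ in the strip. Direct calculation gives $\Phi(1)=1$ and $\Phi'(1)=\gamma/2$.

If $\Phi$ were constant, then $\Phi(0)=\mathrm{Tr}\,\omega'U^\dagger=1$ would force $U=\mathbf 1$. Then $g\ge0$, and the two states would commute, which is impossible for a regular pair. So $1-\mathrm{Re}\,\Phi$ is a positive harmonic function inside the strip and vanishes at $\zeta=1$. Hopf's boundary point lemma gives $\gamma>0$.

*Step 2.* Introduce the spectral projectors

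$$\Pi_0=\{\omega_{[n]}\le e^{n(\mathrm{Tr}\,\omega\ln\omega+\gamma/4)}\},\quad\Pi_1=\{\rho_{[n]}\ge e^{n(\mathrm{Tr}\,\omega\ln\rho-\gamma/4)}\},\quad\Pi_2=\{\sigma_{[n]}\ge e^{n(\mathrm{Tr}\,\omega'\ln\sigma-\gamma/4)}\},$$

and put $Y=\Pi_1\Pi_0\,g_{[n]}\Pi_2$. By the law of large numbers,

$$\|Y-g_{[n]}\|_2\le\|(\mathbf 1-\Pi_1)g_{[n]}\|_2+\|(\mathbf 1-\Pi_0)g_{[n]}\|_2+\|g_{[n]}(\mathbf 1-\Pi_2)\|_2\to0 .$$

The operator $O=Q^{n/2}\rho_{[n]}^{-s/2}\,Y\,\sigma_{[n]}^{-(1-s)/2}$ satisfies

$$\|O\|^2\le Q^n\,\|\rho_{[n]}^{-s}\Pi_1\|\;\|\Pi_0\,\omega_{[n]}\|\;\|\Pi_2\,\sigma_{[n]}^{-(1-s)}\|\le e^{-n\gamma/2}.$$

Fix $n$ so large that $\|Y-g_{[n]}\|_2\le\eta$ and $\|O\|\le\eta$. Then $Z=\mathcal T_N(Y)$ equals $\rho_{[N]}^{1/2}(O\otimes\mathbf 1)\sigma_{[N]}^{1/2}$. Consequently both $\Gamma[Z]$ and $\Gamma[cZ]$ are at least $(1-\eta)D$.

*Step 3.* Pass from $\Gamma$ to $\Gamma[c\,\mathcal T_N(Y')]$ through $\Gamma[Z]$ and $\Gamma[cZ]$. By Lemma 1, the total Bures distance is at most

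$$(1-\eta)^{-1/2}\Big\{2\|\Gamma-\Gamma[Z]\|_D+(1-c)\|Z\|_*+2c\,\|Z-\mathcal T_N(Y')\|_*\Big\}. \tag{4.5}$$

Consider a pair $(j,k)$ other than $(1,2)$, with Chernoff coefficient $Q_{jk}<Q$. Since $yy'/(y+y')\le y^ty'^{\,1-t}$ for $0\le t\le1$, its blocks contribute $O(Q_{jk}^N)=o(h_N^2)$ to $\|\Gamma-\Gamma[Z]\|_D^2$. By Lemma 5, the three norms in Eq. (4.5), divided by $h_N$, therefore have upper limits at most $\eta$, $1+\eta$ and $2\eta$. This gives Eq. (4.4). ∎

Taking $c=0$ and letting $\eta\to0$, we get

$$b(\Gamma,D)\le(1+o(1))\,h_N . \tag{4.6}$$

For any invertible states we also have

$$\|T_{[N]}\|_*\le\sqrt{P_N}\le b(\Gamma,D). \tag{4.7}$$

The right inequality is Lemma 2 with orthogonal pure targets and all $A_{j\alpha}=0$. The left one follows by the argument of Nussbaum and Szkoła [14]. The optimal $E$ may be taken to be a projector, and then

$$P_N=\sum_{I,J}\Big(p_1\lambda_I|\langle e_I|\mathbf 1-E|f_J\rangle|^2+p_2\mu_J|\langle e_I|E|f_J\rangle|^2\Big).$$

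Now apply $y|u|^2+y'|u'|^2\ge\frac{yy'}{y+y'}|u+u'|^2$ to each term.

For a regular pair, Lemma 5 and Eqs. (4.6) and (4.7) give the discrimination asymptotics (see Ref. [16])

$$\sqrt{P_N}=(1+o(1))\,h_N . \tag{4.8}$$

**Theorem 1.** *For a regular set and fixed positive weights, every cloner satisfies*

$$\sum_jp_jX_j^2\ \ge\ (1-o(1))\;p_1^sp_2^{1-s}\;\varepsilon_{NL}^2, \tag{4.9}$$

$$\sum_jw_jX_j\ \ge\ (1-o(1))\Big(\frac{w_1}{\sqrt s}\Big)^{s}\Big(\frac{w_2}{\sqrt{1-s}}\Big)^{1-s}\varepsilon_{NL}. \tag{4.10}$$

*Proof.* We keep only the terms $j=1,2$. We have $h_L\le Q^{M/2}h_N$ and $1-Q^{M/2}\ge1-\sqrt Q>0$. So Eq. (4.9) follows from Eq. (4.8) and Eq. (4.1) with $k=1$.

For Eq. (4.10) it suffices to consider sequences of cloners along which $X_j/\varepsilon_{NL}$ has a finite limit $y_j$ for $j=1,2$. Then $p_1y_1^2+p_2y_2^2\ge p_1^sp_2^{1-s}$ for all $p_1,p_2>0$. This forces $y_1,y_2>0$. The choice $p_1=s/y_1^2$, $p_2=(1-s)/y_2^2$ gives the trade-off

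$$y_1^s\,y_2^{1-s}\ge s^{s/2}(1-s)^{(1-s)/2}.$$

Combine it with the arithmetic–geometric mean inequality

$$w_1y_1+w_2y_2\ge\Big(\frac{w_1y_1}{s}\Big)^s\Big(\frac{w_2y_2}{1-s}\Big)^{1-s}. \tag{4.11}$$

∎

Without regularity we lose the constant but keep the rate.

**Theorem 2.** *For any two distinct non-orthogonal states, $(\min RE)^{1/N}\to\sqrt Q$ uniformly in $L>N$. If both states are invertible, then for all $L>N\ge1$ the ratio of $\min RE$ to $N^{-1/4}Q^{N/2}$ lies between two positive constants that depend only on the states.*

*Proof.* Take $K=2$ and $p_1=p_2=1$. Then $RE$ agrees with $(X_1^2+X_2^2)^{1/2}$ up to constant factors. The quantum Chernoff theorem [13,14] states that $P_n^{1/n}\to Q$, and here $0<Q<1$. Lemma 4 with $k=N$ gives the first claim, because $P_{N+NM}\le P_{2N}=o(P_N)$.

For invertible states, Eq. (4.7) and Lemma 1 give $\|T_{[N]}\|_*^2\le P_N\le4\|T_{[N]}\|_*^2$. (Ref. [15] has the better constant 2.) By Eq. (4.3), $\|T_{[N]}\|_*^2=Q^N\,\mathbb E\,\phi(S_N)$. The local limit theorem, in its lattice or non-lattice form [23], places $\sqrt N\,\mathbb E\,\phi(S_N)$ between two positive constants. So there is a fixed $k$ such that $P_{N+kM}\le P_N/4$ for all $N,M\ge1$. Lemma 4 with this $k$ completes the proof. ∎

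Let us compare these results with Eq. (1.1). We have $z^N(1-z)\le F(z|N,L)\le z^N$. For distinct invertible states, Eq. (1.1) and the upper estimate in Theorem 2 therefore force $z<\sqrt Q$. The true minimum exceeds $F(z|N,L)$ by a factor of order $N^{-1/4}(\sqrt Q/z)^N$. For example, the states $\mathrm{diag}(q,1-q)$ and $\mathrm{diag}(1-q,q)$ have $Q=z$. Their minimal error has order $N^{-1/4}z^{N/2}$, whereas Eq. (1.1) gives $z^N$.

## V. Optimal cloner

We now show that the bounds of Theorem 1 are reached. By Lemmas 2 and 6, it is enough to convert $T_{[n+M]}$ approximately into $Q^{M/2}T_{[n]}$ while respecting Eq. (2.3). Discarding $M$ copies yields at best the factor $z^M$, which is smaller. Our construction uses many copies of $g$ as a reservoir that absorbs changes of the eigenvalues of $\omega$, $\rho$ and $\sigma$. It draws on the ideas of embezzlement [25] and of quantum reference frames [26].

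**Lemma 7.** *Let the pair be regular, $M\ge1$ and $\eta>0$. There exist $n$ and operators $A_\alpha,B_\alpha:\mathcal H^{\otimes(n+M)}\to\mathcal H^{\otimes n}$ such that*

$$\sum_\alpha A_\alpha^\dagger A_\alpha\le\mathbf 1,\qquad\sum_\alpha A_\alpha\rho_{[n+M]}A_\alpha^\dagger\le\rho_{[n]},$$

$$\sum_\alpha B_\alpha^\dagger B_\alpha\le\mathbf 1,\qquad\sum_\alpha B_\alpha\sigma_{[n+M]}B_\alpha^\dagger\le\sigma_{[n]},$$

*and*

$$\sum_\alpha A_\alpha T_{[n+M]}B_\alpha^\dagger=Q^{M/2}\,\mathcal T_n(Y')\qquad\text{with}\quad\|Y'-g_{[n]}\|_2\le\eta .$$

*Proof.* We may assume $\eta<1$. Put $\epsilon=\eta/3$.

*Step 1: choice of the shifts.* Let $a_1=\prod_i\lambda_i^{k_i}$, $a_2=\prod_j\mu_j^{l_j}$ and $x^\nu=\prod_kx_k^{\nu_k}$. Here each of the three exponent vectors has integer entries, possibly negative, with sum $M$. As the exponents vary, the point $(\ln a_1x^{-\nu},\,\ln a_2x^{-\nu})$ runs over a coset of $\mathfrak G$. By density we can arrange that

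$$1-\epsilon\le a_1x^{-\nu}\le1,\qquad1-\epsilon\le a_2x^{-\nu}\le1. \tag{5.1}$$

Put $\kappa=(1-\epsilon)x^{-\nu}$.

*Step 2: removal of $M$ copies of $g$.* Write $g=\sum_k\sqrt{x_k}\,|u_k\rangle\langle u'_k|$ with orthonormal bases $u_k$ and $u'_k$. For a word $y\in\{1,\dots,d\}^m$, let $x_y$, $u_y$ and $u'_y$ be the corresponding products. Let $t$ be the vector of letter counts of $y$, and let $C(t)$ be the number of words with counts $t$.

Call $y$ *good* if $t+\nu$ has no negative entry and $C(t+\nu)\ge\kappa\,C(t)$. If $m\to\infty$ and $t/m\to x$, then

$$\frac{C(t+\nu)}{C(t)}=\frac{(m+M)!}{m!}\prod_k\frac{t_k!}{(t_k+\nu_k)!}\to x^{-\nu}>\kappa .$$

By the law of large numbers we can fix $m$ so that the words which are not good have total weight $\sum x_y\le\epsilon^2$.

Let $\alpha=(y,y')$ run over the pairs in which $y$ is good, with counts $t$, and $y'$ is a word of length $m+M$ with counts $t+\nu$. Put

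$$\mathsf a_\alpha=\sqrt{\frac{\kappa}{C(t+\nu)}}\;|u_y\rangle\langle u_{y'}|,\qquad\mathsf b_\alpha=\sqrt{\frac{\kappa}{C(t+\nu)}}\;|u'_y\rangle\langle u'_{y'}| .$$

Counting the words gives $\sum\mathsf a_\alpha^\dagger\mathsf a_\alpha\le\mathbf 1$ and $\sum\mathsf a_\alpha\mathsf a_\alpha^\dagger\le\kappa\mathbf 1$, and the same for $\mathsf b_\alpha$. Since $x_{y'}=x^\nu x_y$, we also have

$$\sum_\alpha\mathsf a_\alpha\,g_{[m+M]}\,\mathsf b_\alpha^\dagger=\kappa\,x^{\nu/2}\,G,\qquad G=\sum_{y\ \rm good}\sqrt{x_y}\,|u_y\rangle\langle u'_y|,\qquad\|G-g_{[m]}\|_2\le\epsilon. \tag{5.2}$$

*Step 3: the reservoir.* The operators $\mathsf a_\alpha$ need not respect the eigenspaces of $\rho$. We correct this with $r$ further copies, where $r\to\infty$ at fixed $m$.

Let $\mathsf z:\mathcal K\to\mathcal K'$ be fixed, and let $Z_r:\mathcal K\otimes\mathcal H^{\otimes r}\to\mathcal K'\otimes\mathcal H^{\otimes r}$ be bounded in operator norm uniformly in $r$. We write $Z_r\simeq\mathsf z$ if

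$$\|(Z_r-\mathsf z\otimes\mathbf 1)(\mathbf 1\otimes g_{[r]})\|_2\to0$$

and the same holds for the adjoints. This relation is preserved by sums and adjoints. It is preserved by products because

$$(ZZ'-\mathsf z\mathsf z'\otimes\mathbf 1)(\mathbf 1\otimes g_{[r]})=Z(Z'-\mathsf z'\otimes\mathbf 1)(\mathbf 1\otimes g_{[r]})+(Z-\mathsf z\otimes\mathbf 1)(\mathbf 1\otimes g_{[r]})(\mathsf z'\otimes\mathbf 1).$$

By polynomial approximation, it is also preserved by continuous functions of Hermitian sequences.

We claim that for every product $\theta$ of ratios $\lambda_{i'}/\lambda_i$ there are operators $J_r^\theta$ on $\mathcal H^{\otimes r}$ with

$$J_r^\theta\simeq1,\qquad J_r^\theta\,\rho_{[r]}=\theta\,\rho_{[r]}\,J_r^\theta .$$

Suppose first that $\theta=\lambda_{i'}/\lambda_i$ and $\langle e_{i'}|\omega|e_i\rangle\ne0$. Take the average of $|e_i\rangle\langle e_{i'}|$ over the $r$ copies, divided by $\langle e_{i'}|\omega|e_i\rangle$. It has the required commutation rule. In the product state $\omega_{[r]}$, this operator and its adjoint have mean 1 and mean square deviation $O(1/r)$. So it is $\simeq1$.

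Now $\omega$ is proportional to $\rho^{s/2}\sigma^{1-s}\rho^{s/2}$. The graph of its nonzero entries in the basis $e_i$ is therefore connected, since a component spans a common invariant subspace of $\rho$ and $\sigma$. Products along paths in this graph prove the claim.

*Step 4: the operators.* Put $n=m+r$. For multi-indices $I$ and $I'$ of lengths $m$ and $m+M$, the number $\theta(I,I')=a_1\lambda_I/\lambda_{I'}$ is a product of ratios of eigenvalues. Define

$$\tilde A_\alpha=\sum_{I,I'}\langle e_I|\mathsf a_\alpha|e_{I'}\rangle\;|e_I\rangle\langle e_{I'}|\otimes J_r^{\theta(I,I')}.$$

Then $\tilde A_\alpha\simeq\mathsf a_\alpha$ and $\tilde A_\alpha\rho_{[n+M]}=a_1\rho_{[n]}\tilde A_\alpha$. With $\psi(t)=\max(1,t)^{-1/2}$, put

$$A_\alpha=\psi\Big(\kappa^{-1}\sum_\beta\tilde A_\beta\tilde A_\beta^\dagger\Big)\;\tilde A_\alpha\;\psi\Big(\sum_\beta\tilde A_\beta^\dagger\tilde A_\beta\Big).$$

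The outer factors commute with $\rho_{[n]}$ and $\rho_{[n+M]}$ respectively. By Steps 2 and 3, each of them is $\simeq\mathbf 1$. Since $\psi\le1$ and $t\,\psi(t)^2\le1$, we obtain

$$A_\alpha\simeq\mathsf a_\alpha,\qquad A_\alpha\rho_{[n+M]}=a_1\rho_{[n]}A_\alpha,\qquad\sum A_\alpha^\dagger A_\alpha\le\mathbf 1,\qquad\sum A_\alpha A_\alpha^\dagger\le\kappa\mathbf 1 .$$

The commutation rule extends to all real powers, in the form $A_\alpha\rho_{[n+M]}^t=a_1^t\rho_{[n]}^tA_\alpha$. With Eq. (5.1) it gives

$$\sum_\alpha A_\alpha\rho_{[n+M]}A_\alpha^\dagger=a_1\,\rho_{[n]}^{1/2}\Big(\sum_\alpha A_\alpha A_\alpha^\dagger\Big)\rho_{[n]}^{1/2}\le a_1\kappa\,\rho_{[n]}\le\rho_{[n]} .$$

Construct $B_\alpha$ in the same way, with $(\mathsf b_\alpha,\sigma,a_2,g^\dagger,\omega')$ in place of $(\mathsf a_\alpha,\rho,a_1,g,\omega)$. In particular, $\|(\mathbf 1\otimes g_{[r]})(B_\alpha^\dagger-\mathsf b_\alpha^\dagger\otimes\mathbf 1)\|_2\to0$. The four inequalities of the lemma now hold.

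*Step 5: the action on $T$.* The commutation rules give $\sum A_\alpha T_{[n+M]}B_\alpha^\dagger=Q^{M/2}\mathcal T_n(Y')$, where

$$Y'=a_1^{(1-s)/2}\,a_2^{s/2}\sum_\alpha A_\alpha\,\big(g_{[m+M]}\otimes g_{[r]}\big)\,B_\alpha^\dagger .$$

The number of terms does not depend on $r$. In each term we may replace $A_\alpha$ by $\mathsf a_\alpha\otimes\mathbf 1$, and then $B_\alpha$ by $\mathsf b_\alpha\otimes\mathbf 1$, with an error that tends to zero in Hilbert–Schmidt norm. By Eq. (5.2), $\|Y'-\varkappa\,G\otimes g_{[r]}\|_2\to0$, where

$$\varkappa=(1-\epsilon)\,(a_1x^{-\nu})^{(1-s)/2}\,(a_2x^{-\nu})^{s/2}.$$

Eq. (5.1) gives $1-3\epsilon/2\le\varkappa\le1$. So $\|Y'-g_{[n]}\|_2\le3\epsilon=\eta$ for large $r$. ∎

**Theorem 3.** *For every regular set, and hence for almost every finite set, the minima over all cloners are*

$$\min\sum_jp_jX_j^2=(1+o(1))\;p_1^sp_2^{1-s}\;\varepsilon_{NL}^2, \tag{5.3}$$

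$$\min\sum_jw_jX_j=(1+o(1))\Big(\frac{w_1}{\sqrt s}\Big)^{s}\Big(\frac{w_2}{\sqrt{1-s}}\Big)^{1-s}\varepsilon_{NL}, \tag{5.4}$$

*uniformly in $L>N$. In particular, Eq. (1.2) holds for every regular pair.*

*Proof.* By Theorem 1, only the upper estimates are needed. First fix $M$ and $\eta$, and take the operators of Lemma 7. For $N\ge n$, apply Lemma 2 with $\tau_j=\rho_j^{\otimes L}$ and

$$A_{1\alpha}=A_\alpha\otimes\mathbf 1_{[N-n]},\qquad A_{2\alpha}=B_\alpha\otimes\mathbf 1_{[N-n]},\qquad A_{j\alpha}=0\quad(j\ge3).$$

Then $\Gamma'=\Gamma[Q^{M/2}\mathcal T_N(Y')]\ge0$. Apply Lemma 6 with $c=Q^{M/2}$, and let $\eta\to0$. This gives

$$\limsup_{N\to\infty}\;h_N^{-1}\min\Big(\sum_jp_jX_j^2\Big)^{1/2}\le1-Q^{M/2} \tag{5.5}$$

for each fixed $M$.

Next, Lemma 2 with all $A_{j\alpha}=0$ and Eq. (4.6) bound the same ratio by $1+o(1)$, for all $M$ at once. Given a tolerance, use this bound when $Q^{M/2}$ is below the tolerance, and Eq. (5.5) for the finitely many other values of $M$. This proves Eq. (5.3) uniformly in $L$.

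For Eq. (5.4), take the cloner that is optimal for $p_1=w_1^2/s$, $p_2=w_2^2/(1-s)$ and $p_j=p$ for $j\ge3$. The Schwarz inequality gives

$$w_1X_1+w_2X_2\le\big(p_1X_1^2+p_2X_2^2\big)^{1/2}.$$

By Eq. (5.3), this is at most the right-hand side of Eq. (5.4). The remaining errors are $O(p^{-1/2}\varepsilon_{NL})$, with a constant independent of $p$. Let $p\to\infty$ after $N\to\infty$.

Finally, $\sin\delta_L\to1$, so the case $K=2$, $w_1=w_2=1$ is Eq. (1.2). ∎

The optimal pure-state cloner of Ref. [6] copies one state perfectly and puts all the error on the other. A regular pair behaves differently. Optimality requires equality in Eq. (4.11), so every cloner that asymptotically minimizes the relative error has $X_1/X_2\to s/(1-s)$.

## VI. Pairs that reach the fidelity bound

We now return to finite $N$ and $L$. The proof below uses the optimal measurement of Fuchs and Caves [27], as does the proof of the no-broadcasting theorem [2].

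**Theorem 4.** *Let $\sigma$ be invertible, $\rho\ne\sigma$ and $L>N\ge1$. A cloner with $RE=F(z|N,L)$ exists if and only if $\rho=\Pi\sigma/\mathrm{Tr}\,\Pi\sigma$ for a projector $\Pi$ commuting with $\sigma$.*

*Proof.* Suppose that $\rho$ has this form. Then $z^2=\mathrm{Tr}\,\Pi\sigma$ and $\sigma_{[L]}=z^{2L}\rho_{[L]}+(1-z^{2L})\tau$, where the state $\tau$ is orthogonal to $\rho_{[L]}$. Measure $\Pi_{[N]}$, and prepare $\rho_{[L]}$ on success and $\tau$ on failure. This copies $\rho$ exactly. On the input $\sigma_{[N]}$ it gives $z^{2N}\rho_{[L]}+(1-z^{2N})\tau$, whose angle with $\sigma_{[L]}$ is $\delta_L-\delta_N$. So the bound is reached.

Conversely, let $X_1+X_2=\sin(\delta_L-\delta_N)$. The two error angles sum to at least $\delta_L-\delta_N$, by the triangle inequality and monotonicity. Strict concavity of the sine then shows that one of them is $0$ and the other is $\delta_L-\delta_N$. It follows that the angle between the two outputs is exactly $\delta_N$.

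Regard purifications as matrices, and let $W$ purify the inexact output. Choose purifications $V$ of $\sigma_{[L]}$ and $V'$ of $\rho_{[L]}$ whose overlaps with $W$ are positive and maximal. Their angles with $W$ sum to $\delta_L$, while their mutual angle is at least $\delta_L$. So $W$ lies strictly inside the arc joining them, and $\mathrm{Tr}\,V^\dagger V'=z^L=\|V^\dagger V'\|_1$. Hence $V^\dagger V'\ge0$.

Let $R=\sigma^{-1/2}(\sigma^{1/2}\rho\,\sigma^{1/2})^{1/2}\sigma^{-1/2}$, so that $R\ge0$, $R\sigma R=\rho$ and $\mathrm{Tr}\,R\sigma=z$. The positive operators $V^\dagger V'$ and $V^\dagger R_{[L]}V$ have the same square $V^\dagger\rho_{[L]}V$, so they coincide. Since $V^\dagger$ is injective, $V'=R_{[L]}V$. Thus $W=(u+u'R_{[L]})V$ with $u,u'>0$, and

$$\Lambda(\rho_j^{\otimes N})=q_j(R_{[L]})\,\sigma_{[L]}\,q_j(R_{[L]}),\qquad j=1,2 .$$

The pair $(q_1(t),q_2(t))$ is $(t,\,u+u't)$ if $\rho$ is copied exactly, and $(u+u't,\,1)$ otherwise. In both cases $q_2>0$, and $q=q_1/q_2$ is strictly increasing for $t\ge0$.

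Let $\Pi_t$ be the spectral projector of $R_{[L]}$ for the eigenvalue $t$, and put $E_t=\Lambda^\dagger(\Pi_t)$. Then $\mathrm{Tr}\,E_t\rho_j^{\otimes N}=q_j(t)^2\,\mathrm{Tr}\,\Pi_t\sigma_{[L]}$, and in particular $E_t\ne0$. The Schwarz inequality gives

$$z^N=\sum_t\mathrm{Tr}\,E_tR_{[N]}\sigma_{[N]}\le\sum_t\big\|E_t^{1/2}\sigma_{[N]}^{1/2}\big\|_2\,\big\|E_t^{1/2}R_{[N]}\sigma_{[N]}^{1/2}\big\|_2=\sum_tq_1(t)q_2(t)\,\mathrm{Tr}\,\Pi_t\sigma_{[L]}=z^N .$$

The last sum is the overlap of $W$ with the chosen purification of the exact output. Equality in each term yields $E_t^{1/2}R_{[N]}=q(t)E_t^{1/2}$. So $q$ maps the spectrum of $R_{[L]}$ injectively into the spectrum of $R_{[N]}$.

If $R$ had two distinct positive eigenvalues, the number of distinct eigenvalues of $R_{[n]}$ would grow strictly with $n$. Therefore $R=c\,\Pi$ for a projector $\Pi$, and $\Pi\ne\mathbf 1$ because $\rho\ne\sigma$. The spectrum of $R_{[n]}$ is $\{0,c^n\}$, so $q(R_{[L]})=c^N\Pi_{[L]}$.

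Put $\beta=\|\sigma^{-1/2}\Pi\sigma^{1/2}\|$. Then $\rho_{[N]}\le(c\beta)^{2N}\sigma_{[N]}$. Apply $\Lambda$ and multiply on both sides by $q_2(R_{[L]})^{-1}$. This gives

$$\Pi_{[L]}\sigma_{[L]}\Pi_{[L]}\le\beta^{2N}\sigma_{[L]},$$

that is, $\beta^{2L}\le\beta^{2N}$. Hence $\beta\le1$. An idempotent of norm at most 1 is Hermitian. So $\sigma^{-1/2}\Pi\sigma^{1/2}$ is Hermitian, which means that $\Pi$ commutes with $\sigma$. Finally, $\rho=R\sigma R=c^2\,\Pi\sigma$. ∎

In particular, the bound (1.1) is never reached for two distinct invertible states. It is reached for the pair formed by $\mathbf 1/d$ and a pure state, which was the test case of Ref. [7]. For qubits, Theorem 4 and Ref. [6] give a complete list: two distinct states reach the bound exactly when both are pure, or when one is pure and they commute.

## VII. Conclusion

We have determined the minimal absolute and relative errors and the maximal global fidelity of $N\to L$ cloning, with exact leading constants, for almost every finite set of mixed states. For two pure states the minimal relative error behaves as $z^N-z^L$. For a generic mixed pair, $z$ is replaced by the larger number $\sqrt Q$, a factor $N^{-1/4}$ appears, and the optimal cloner shares the error between the two states. We have also found all pairs with a state of full rank that reach the fidelity bound.

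Some questions remain open. Theorem 3 is asymptotic and gives no rate of convergence. For invertible pairs that are not regular, such as commuting states or qubit states with equal spectra, we have the exact order of the error but not its constant. For singular pairs we have only the exponent in general. An ancilla carrying prior information about the input, as in Refs. [7,9], has not been considered.

## References

[1] W. K. Wootters and W. H. Zurek, Nature **299**, 802 (1982).

[2] H. Barnum, C. M. Caves, C. A. Fuchs, R. Jozsa and B. Schumacher, Phys. Rev. Lett. **76**, 2818 (1996).

[3] M. Hillery and V. Bužek, Phys. Rev. A **56**, 1212 (1997).

[4] D. Bruß, D. P. DiVincenzo, A. Ekert, C. A. Fuchs, C. Macchiavello and J. A. Smolin, Phys. Rev. A **57**, 2368 (1998).

[5] A. Chefles and S. M. Barnett, Strategies and networks for state-dependent quantum cloning, quant-ph/9812035.

[6] A. E. Rastegin, Some bounds for quantum copying with multiple copies, quant-ph/0111085.

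[7] A. E. Rastegin, Lower bound on the relative error of mixed-state cloning and related operations, J. Opt. B **5**, S647 (2003); quant-ph/0208159.

[8] A. E. Rastegin, Global-fidelity limits of state-dependent cloning of mixed states, quant-ph/0301132.

[9] A. E. Rastegin, Optimal cloning with respect to the relative error, arXiv:0906.5494.

[10] M. Fanizza, D. Grinko, T. Scharnhorst and J. Spilecki, Optimal cloning of mixed states, arXiv:2608.27298.

[11] S. Jeon, V. Sohn and C. Oh, Optimal copy complexity of quantum state cloning, arXiv:2608.24484.

[12] J. Fei and J. Wang, Asymptotically optimal mixed-state cloning, arXiv:2609.35986.

[13] K. M. R. Audenaert *et al.*, Phys. Rev. Lett. **98**, 160501 (2007).

[14] M. Nussbaum and A. Szkoła, Ann. Statist. **37**, 1040 (2009).

[15] H.-C. Cheng and P.-C. Liu, Multiple quantum hypothesis testing: one-shot pairwise bounds and sharp asymptotics, arXiv:2606.06246.

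[16] T. Nuradha, S. Bhalerao, C. Hirche, M. M. Wilde and M. Xu, Super-multiplicativity of the noncommutative minimum and applications to quantum privacy and hypothesis testing, arXiv:2611.30038, Sec. 4.3.

[17] A. Uhlmann, Rep. Math. Phys. **9**, 273 (1976); R. Jozsa, J. Mod. Opt. **41**, 2315 (1994).

[18] A. E. Rastegin, Sine distance for quantum states, quant-ph/0602112.

[19] M. Hübner, Phys. Lett. A **163**, 239 (1992).

[20] A. Chefles, R. Jozsa and A. Winter, Int. J. Quantum Inf. **2**, 11 (2004).

[21] G. Chiribella and Y. Yang, New J. Phys. **16**, 063005 (2014).

[22] N. Bansal, M. C. Caro and G. Mahajan, Cloning is as hard as learning for stabilizer states, arXiv:2604.15269.

[23] C. Stone, Ann. Math. Statist. **36**, 546 (1965); for the lattice case, B. V. Gnedenko and A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables* (Addison-Wesley, 1954).

[24] D. Sutter, M. Berta and M. Tomamichel, Commun. Math. Phys. **352**, 37 (2017).

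[25] W. van Dam and P. Hayden, Phys. Rev. A **67**, 060302 (2003).

[26] S. D. Bartlett, T. Rudolph and R. W. Spekkens, Rev. Mod. Phys. **79**, 555 (2007); J. Åberg, Phys. Rev. Lett. **113**, 150402 (2014).

[27] C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. **3**, 345 (1995).
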